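# Low-Congestion Shortcuts with Optimal Dependence on the Diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghaffari and Haeupler proved that an $n$-vertex graph with diameter $D$ and minor density $\delta$ admits shortcuts with dilation $O(\delta D)$ and congestion $O(\delta D\log n)$. They asked whether quality independent of $n$, such as $O(\delta D\log D)$, is possible. We prove the stronger bound $O(\delta D\log D/\log\log D)$. It is optimal for every fixed $\delta\ge3$, and it is new even for planar graphs. It follows from a trade-off between congestion and dilation, which also gives congestion $O(\delta D\log D)$ at dilation $O(\delta D)$. These shortcuts can be constructed in $\tilde O(\delta D)$ CONGEST rounds. We also obtain tight bounds in terms of genus and treewidth.

## 1. Introduction

Let $G=(V,E)$ be a connected simple graph on $n$ vertices. Its *minor density* $\delta(G)$ is the maximum of $|E(G')|/|V(G')|$ over all simple minors $G'$ of $G$.

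We are given disjoint vertex sets $P_1,P_2,\dots$, called *parts*, each inducing a connected subgraph. A *shortcut* assigns a set $H_i\subseteq E$ to each part.

- Its *congestion* is the largest number of sets $H_i$ that contain one edge.
- Its *dilation* is the largest diameter of a graph $G[P_i]+H_i$.
- Its *quality* is the sum of congestion and dilation.

Shortcuts were introduced in [GH16]. Their quality controls the running time of distributed algorithms for minimum spanning tree, minimum cut and other global problems.

Throughout, $T$ is a rooted spanning tree of depth at most $D$, where $D\ge4$ is an integer. If $G$ has diameter at most $D$, any breadth-first tree qualifies. A shortcut is *$T$-restricted* if every $H_i\subseteq E(T)$ [HIZ16a]. The *blocks* of $P_i$ are then the components of $(V,H_i)$ that meet $P_i$. The *block number* is the largest number of blocks of any part.

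Edges of $H_i$ outside the blocks can be deleted. After this, block number $b$ implies dilation at most $b(2D+1)$, because each block has diameter at most $2D$ and $G[P_i]$ connects the blocks.

Logarithms have base 2 unless indicated, $\tilde O$ hides factors polylogarithmic in $n$, and
$$\lambda=\frac{\log D}{\log\log D}.$$

### Previous results

To our knowledge, the best previous upper bounds on quality are the ones below; see also the survey table in [HIZ16a].

| Class | Previous upper bound | This paper |
|---|---|---|
| Minor density $\delta$ | $O(\delta D\log n)$ [GH21] | $O(\delta D\lambda)$ |
| Fixed excluded minor | $O(D\log n)$ [GH21] | $O(D\lambda)$, tight if the minor is nonplanar |
| Planar | $O(D\log D)$ [GH16] | $O(D\lambda)$, tight |
| Genus $g\ge1$ | $O(\sqrt g\,D\log D)$ [HIZ16b] | $O(D(\sqrt g+\lambda))$, tight for $g\le D^2$ |
| Treewidth $k$ | $O(kD+k\log n)$ [HIZ16b] | $O(kD)$, tight |

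The known lower bounds are $\Omega(D\lambda)$ for planar graphs [GH16], $\Omega(\delta D)$ for minor density $\delta$ [GH21], and $\Omega(kD)$ and $\Omega(\sqrt gD/\log g)$ for treewidth and genus [HIZ16b]. Before [GH21], the best upper bound for a fixed excluded minor was $\tilde O(D^2)$ [HLZ18].

Section 3.2 of [GH21] asks whether its main theorem "can be improved to shortcuts of quality independent of $n$, e.g., $O(\delta D\log D)$".

### New results

**Theorem 1.** Let $\delta\ge1$ and $K\ge2$ be integers, and suppose $\delta(G)\le\delta$. Every collection of parts has a $T$-restricted shortcut with
$$\text{block number}\le48\,\delta K\qquad\text{and}\qquad\text{congestion}\le32\,\delta D\,(\log_KD+5).$$
In particular:

1. $K=2$ gives dilation $O(\delta D)$ and congestion $O(\delta D\log D)$.
2. $K=\lceil\sqrt{\log D}\,\rceil$ gives quality $O(\delta D\log D/\log\log D)$.

Item 1 answers the question of [GH21]. Item 2 goes below the bound suggested there, and closes the gap for planar graphs left by [GH16].

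**Theorem 2.** Every collection of parts has a $T$-restricted shortcut with the following parameters.

1. If $G$ has Euler genus at most $g$, the quality is $O(D(\sqrt g+\lambda))$.
2. If $G$ has treewidth at most $k$, the block number is $O(k)$ and the congestion is $O(k\log D)$. Hence the quality is $O(kD)$.

**Theorem 3.** Let $G$ have diameter $D$ and $\delta(G)\le\delta$. Suppose each vertex knows $n$, $\delta$, $K$ and the identifier of its part. A shortcut with the parameters of Theorem 1, up to absolute constant factors, can be computed with high probability in $\tilde O(\delta D)$ CONGEST rounds.

This matches the round complexity in [GH21], up to polylogarithmic factors. We make no claim about message complexity.

**Theorem 4.** Let $D\ge64$ and $\delta,k\ge3$ be integers. In each of the following cases there is a graph of diameter at most $D$, with a collection of parts, for which every shortcut has the stated quality.

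- (a) Planar: $\Omega(D\lambda)$.
- (b) Treewidth at most $k$: $\Omega(kD)$.
- (c) Euler genus at most $g$, where $g\le D^2$: $\Omega(D(\sqrt g+\lambda))$.
- (d) Minor density at most $\delta$: $\Omega\big(\delta D\sqrt{\log D/\log(\delta\log D)}\,\big)$.

For tree-restricted shortcuts we have, in addition:

- (e) For every integer $\kappa\ge1$ there are $\varepsilon_\kappa>0$ and $D_\kappa$ with the following property. For all $\delta\ge3$ and $D\ge D_\kappa$, there are $G$, $T$ and parts with $\delta(G)\le\delta$ such that block number at most $\kappa\delta$ forces congestion at least $\varepsilon_\kappa\,\delta D\log D$.

Parts (a) and (b) are known, and (c) essentially follows from the examples in [GH16, GH21]. We include their short proofs for completeness.

Parts (d) and (e) are new. Part (e) shows that block number $O(\delta)$ with congestion $O(\delta D\log D)$ is optimal in $\delta$ and $D$ simultaneously. Part (d), with $\delta\approx\lambda$, rules out an additive bound $O(D(\delta+\lambda))$ like the one for genus.

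We do not determine the optimal quality when $\delta$ grows. Our bounds differ by a factor $O(\sqrt\lambda)$ for $\delta\le\operatorname{polylog}D$, and by $O(\lambda)$ in general.

### Method

The proof in [GH21] serves half of the parts and repeats, which costs the factor $\log n$. We treat all parts at once. Each part starts with all its paths to the root and may delete a few subpaths, called segments. By minimax duality and a simple rounding, it is enough to bound the total length of the remaining segments under an arbitrary length function on $T$. We do this one length scale at a time. A segment has at most $D$ edges, so each edge matters at only about $\log_KD$ scales.

Lemma 5(a) is the sampling argument of [GH21], restated as an inequality. Randomly shifted cuts, and ignoring edges far below the current scale, are standard tools in metric embedding. The main new step is Lemma 7.

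## 2. Incidences and segments

A path in $T$ is *vertical* if it joins a vertex to one of its ancestors. Write $x^+=\max(x,0)$.

Let $F\subseteq E(T)$. For $e\in F$, let $v_e$ be the lower endpoint of $e$, and let $C_e$ be the component of $T-F$ containing $v_e$. The trees $C_e$ are pairwise disjoint. Put
$$d_i(F)=|\{e\in F: C_e\text{ meets }P_i\}|.$$
We call the instance *$(\alpha,\beta,\gamma)$-sparse* if, for every $F\subseteq E(T)$ and every set $A$ of part indices,
$$\sum_{i\in A}d_i(F)\le\alpha|A|+\beta|F|+\gamma .$$

**Lemma 5.**

- (a) Suppose every minor $G'$ of $G$ satisfies $|E(G')|\le\rho|V(G')|+\eta$, where $\rho\ge1$ and $\eta\ge0$. Then the instance is $(3\rho,\,4\rho D,\,3\eta D)$-sparse.
- (b) If $G$ has treewidth at most $k$, then the instance is $(k+1,\,k+1,\,0)$-sparse.

*Proof.* We count the pairs $(i,e)\in A\times F$ for which $C_e$ meets $P_i$.

(a) At most $|F|$ pairs have $v_e\in P_i$. Let $I$ be the number of other pairs. For each of them, fix a shortest path in $C_e$ from $v_e$ to $P_i$. This path has at most $D$ vertices, and only its last vertex lies in $P_i$. So it meets at most $D-1$ other parts.

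Sample each part in $A$ independently with probability $1/D$. Say that one of the $I$ pairs $(i,e)$ *survives* if $P_i$ is the only sampled part meeting its path. This happens with probability at least
$$\frac1D\Big(1-\frac1D\Big)^{D-1}\ge\frac1{3D}.$$

Form a minor with the following branch sets. Take each sampled part. For each $e\in F$ with $v_e$ in no sampled part, delete the sampled parts from $C_e$ and take the component containing $v_e$. These sets are disjoint and connected, and distinct surviving pairs give distinct edges of the minor. Taking expectations,
$$\frac I{3D}\le\rho\Big(\frac{|A|}D+|F|\Big)+\eta .$$
Hence $I+|F|\le3\rho|A|+4\rho D|F|+3\eta D$.

(b) Root a tree decomposition of width at most $k$. The bags meeting a connected vertex set form a subtree; call its highest bag the *top bag* of the set. If $P_i$ meets $C_e$, their subtrees intersect, so one of the two sets meets the top bag of the other. A bag meets at most $k+1$ parts and at most $k+1$ trees $C_e$. So there are at most $(k+1)(|A|+|F|)$ pairs. ∎

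Call $S_i\subseteq E(T)$ *grounded* if every edge of $S_i$ is the first edge of a downward path in $S_i$ that ends in $P_i$. For example, the union of the paths from the vertices of $P_i$ to the root is grounded, and it has one block.

Fix a grounded set $S_i$ for each part. A *segment* of $S_i$ is a maximal vertical path in $S_i$, with at least one edge, whose interior vertices lie outside $P_i$ and have exactly one child edge in $S_i$. The segments partition $S_i$, and each has at most $D$ edges.

The interior vertices of a segment have degree two in $S_i$ and are not in $P_i$. Therefore
$$\text{deleting the edges of }u\text{ segments increases the number of blocks by at most }u.\tag{1}$$

Let $m_i(F)$ be the number of segments of $S_i$ that contain an edge of $F$.

**Lemma 6.** We have $m_i(F)\le2d_i(F)$. Consequently, in an $(\alpha,\beta,\gamma)$-sparse instance, every $F\subseteq E(T)$ satisfies
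$$\sum_i\big(m_i(F)-2\alpha\big)^+\le2\beta|F|+2\gamma.\tag{2}$$

*Proof.* Define a rooted forest on the node set $F\cap S_i$: make $e'$ a child of $e$ if the upper endpoint of $e'$ lies in $C_e$. Call $e$ *good* if $C_e$ meets $P_i$. There are at most $d_i(F)$ good nodes.

If $e$ is not good, a downward path in $S_i$ from $v_e$ to $P_i$ must leave $C_e$, so $e$ has a child. Thus every leaf is good. A rooted forest has at least as many leaves as nodes with two or more children. So at most $d_i(F)$ nodes have two or more children.

Now take a segment that meets $F$, and let $e$ be its lowest edge in $F$. The bottom endpoint $w$ of the segment lies in $C_e$. Suppose $e$ is not good. Then $w\notin P_i$, so by maximality and groundedness $w$ has at least two child edges in $S_i$. These start two edge-disjoint downward paths in $S_i$ to $P_i$. Both paths leave $C_e$, so $e$ has at least two children.

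Hence $e$ is good or has at least two children. Distinct segments give distinct edges $e$, so $m_i(F)\le2d_i(F)$.

For (2), apply sparsity to $A=\{i:m_i(F)>2\alpha\}$. ∎

## 3. The upper bounds

Fix an $(\alpha,\beta,\gamma)$-sparse instance with $\alpha$ a positive integer, grounded sets $S_i$, and an integer $K\ge2$. Put
$$b=8\alpha K,\qquad c=4\beta(\log_KD+5)+\frac{8\gamma}b.\tag{3}$$
For a function $y$ on $E(T)$ and a subgraph $s$ of $T$, write $y(s)$ for the sum of $y$ over the edges of $s$.

**Lemma 7.** Let $y:E(T)\to\mathbb R_{\ge0}$ be any length function. Let each part discard its $b$ longest segments, or all its segments if it has fewer than $b$, with ties broken arbitrarily. Let $f_i$ be the total length of the segments that part $i$ keeps. Then
$$\sum_if_i\le c\cdot y(T).$$

*Proof.* We may assume $y(T)>0$. Define the scales
$$r_j=\frac{y(T)}{bK^j},\qquad j=0,1,2,\dots$$
A kept segment is no longer than each of $b$ edge-disjoint discarded segments, so its length is at most $r_0$. Thus every kept segment $s$ of positive length has a unique *class* $j\ge0$, defined by $r_{j+1}<y(s)\le r_j$.

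Define truncated lengths
$$y_j(e)=\begin{cases}\min(y(e),r_j)&\text{if }y(e)>r_{j+1}/(2D),\\[2pt]0&\text{otherwise.}\end{cases}$$
Also put
$$W_{ij}=\sum_{s:\ y(s)>r_{j+1}}\min(y(s),r_j),\qquad X_{ij}=(W_{ij}-4\alpha r_j)^+ .$$
Here $s$ ranges over the segments of $S_i$, *including the discarded ones*.

**Step 1: one scale.** We show that for every $j$,
$$\sum_iX_{ij}\le4\beta\,y_j(T)+4\gamma r_j.\tag{4}$$

First, every segment $s$ with $y(s)>r_{j+1}$ satisfies
$$\min(y_j(s),r_j)\ge\tfrac12\min(y(s),r_j).\tag{5}$$
If some edge of $s$ has $y(e)\ge r_j$, the left side equals $r_j$. Otherwise, passing from $y$ to $y_j$ only removes at most $D$ edges, each of length at most $r_{j+1}/(2D)$. In that case $y_j(s)\ge y(s)-r_{j+1}/2\ge y(s)/2$. This proves (5).

Let $\varphi(v)$ be the $y_j$-length of the path from the root to $v$. Choose $\theta$ uniformly in $[0,r_j)$. Let $F$ consist of the tree edges $uv$, with $u$ the parent of $v$, for which $[\varphi(u),\varphi(v))$ contains a point of $\theta+r_j\mathbb Z$.

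Along a vertical path $s$, these intervals concatenate to one interval of length $y_j(s)$. So $s$ meets $F$ with probability $\min(y_j(s),r_j)/r_j$. Together with (5), this gives
$$\mathbb E|F|=\frac{y_j(T)}{r_j},\qquad\mathbb E\,m_i(F)\ge\frac{W_{ij}}{2r_j}.$$
Take expectations in (2). Since $x\mapsto x^+$ is convex and nondecreasing,
$$\sum_i\Big(\frac{W_{ij}}{2r_j}-2\alpha\Big)^+\le\frac{2\beta\,y_j(T)}{r_j}+2\gamma .$$
Multiplying by $2r_j$ gives (4).

**Step 2: one part.** We show that for every $i$,
$$f_i\le\sum_{j\ge0}X_{ij}.\tag{6}$$

Assume $f_i>0$, and let $t$ be the class of the longest kept segment. Let $f_{ij}$ be the total length of the kept segments of class $j$. Then $f_i=\sum_{j\ge t}f_{ij}$, and $W_{ij}\ge f_{ij}$ for every $j$.

Each of the $b$ discarded segments is longer than $r_{t+1}$, so $W_{it}\ge f_{it}+br_{t+1}$. Using $\sum_{j\ge t}r_j\le2r_t$, we get
$$\sum_{j\ge t}X_{ij}\ \ge\ f_i+br_{t+1}-4\alpha\sum_{j\ge t}r_j\ \ge\ f_i+\Big(\frac bK-8\alpha\Big)r_t\ =\ f_i .$$

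**Step 3: one edge.** We show that for every $e\in E(T)$,
$$\sum_{j\ge0}y_j(e)\le(\log_KD+5)\,y(e).\tag{7}$$

The scales with $r_j<y(e)$ contribute a geometric series with sum at most $2y(e)$. Any other scale with $y_j(e)>0$ satisfies $y(e)\le r_j<2DK\,y(e)$, and it contributes $y(e)$. The number of such scales is at most $\log_K(2DK)+1\le\log_KD+3$. This proves (7).

Combining (6), (4) and (7),
$$\sum_if_i\le4\beta\sum_jy_j(T)+4\gamma\sum_jr_j\le4\beta(\log_KD+5)\,y(T)+8\gamma r_0=c\cdot y(T).\qquad∎$$

A *selection* is a choice, for every part, of at most $b$ segments to discard. The *load* of an edge under a selection is the number of kept segments that contain it.

**Lemma 8.** Suppose a random selection gives every edge expected load at most $c'$. Let $H_i$ be the union of the segments of $S_i$ that are kept with probability at least $1/2$. Then $(H_i)$ has congestion at most $2c'$, and $H_i$ has at most $2b-1$ more blocks than $S_i$.

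*Proof.* Each $H_i$ containing an edge $e$ contributes at least $1/2$ to the expected load of $e$. This bounds the congestion.

Each segment omitted from $H_i$ is discarded with probability greater than $1/2$. The discard probabilities of one part sum to at most $b$. So fewer than $2b$ segments are omitted, and (1) applies. ∎

**Proposition 9.** An $(\alpha,\beta,\gamma)$-sparse instance has a $T$-restricted shortcut with block number at most $2b$ and congestion at most $2c$, where $b$ and $c$ are given by (3).

*Proof.* Let $S_i$ be the union of the paths from $P_i$ to the root. Consider the finite zero-sum game in which one player picks a selection, the other picks a tree edge, and the first player pays the load of that edge.

A mixed strategy of the edge player is a function $y\ge0$ with $y(T)=1$. Against it, the selection of Lemma 7 pays $\sum_if_i\le c$ in expectation. By von Neumann's minimax theorem, some random selection gives every edge expected load at most $c$. Each $S_i$ has one block, so Lemma 8 finishes the proof. ∎

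**Proof of Theorem 1.** By Lemma 5(a), the instance is $(3\delta,4\delta D,0)$-sparse. So $b=24\delta K$ and $c=16\delta D(\log_KD+5)$, and Proposition 9 gives the stated bounds. For $K=\lceil\sqrt{\log D}\,\rceil$ we have $\log_KD\le2\lambda$ and $K=O(\lambda)$. So congestion and dilation are both $O(\delta D\lambda)$. ∎

**Proof of Theorem 2.** If $G$ has Euler genus at most $g$, then so does every minor $G'$, and Euler's formula gives $|E(G')|\le3|V(G')|+3g$. So the instance is $(9,12D,9gD)$-sparse. Proposition 9 gives block number at most $144K$ and congestion at most
$$96D(\log_KD+5)+2gD/K.$$
Take $K=\lceil\sqrt g+\sqrt{\log D}\,\rceil$.

For treewidth $k$, use Lemma 5(b) and $K=2$. The block number is at most $32(k+1)$, and the congestion is at most $8(k+1)(\log D+5)$. ∎

## 4. Distributed construction

We prove Theorem 3. In the CONGEST model, each vertex sends $O(\log n)$ bits to each neighbour per round. We may assume $\delta,K\le n$. Compute a breadth-first tree $T$. Its depth determines $D$ up to a factor of two, so we may treat $D$ as known.

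We use three published facts.

- **(F1)** With high probability, all parts can simultaneously compute a sum, minimum or maximum of values held by their vertices in $\tilde O(\delta D)$ rounds [GH21, Theorem 1.5 and Section 2].
- **(F2)** Given subtrees of $T$ with each edge in at most $c_0$ of them, a convergecast or broadcast on all of them takes $O(D+c_0)$ rounds [HIZ16a, "Routing on subtrees"].
- **(F3)** Let $t\ge4$ be even, and let $Z$ be a sum of $t$-wise independent indicator variables. Then $\Pr[|Z-\mathbb EZ|\ge x]\le8\big((t\,\mathbb EZ+t^2)/x^2\big)^{t/2}$ for all $x>0$ [BR94].

Stage 1 builds grounded sets with $O(\delta)$ blocks and congestion $\tilde O(\delta D)$. It uses the sampling method of [HIZ16a], as suggested in [GH21]. Stage 2 prunes these sets by the multiplicative weights method for packing problems [PST95].

### Stage 1: initial grounded sets

Let $t=\Theta(\log n)$ be a sufficiently large power of two, and put $\tau=32t$. Let $B$ be the least power of two that is at least $\max(8\delta D,\tau)$, and put $p=\tau/B$. Initially all parts are *active*. We repeat the following phase.

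For each $j=1,\dots,D$, the root draws a fresh $t$-wise independent hash function that *$j$-marks* each part with probability $p$. Broadcasting these functions takes $\tilde O(D)$ rounds.

Define $F$ and sets $U_v$ from the leaves upwards. The set $U_v$ consists of the active parts that contain $v$, or that belong to $U_w$ for a child $w$ with $vw\notin F$. A vertex $v$ of depth $\ell\ge1$ puts its parent edge in $F$ if at least $2\tau$ members of $U_v$ are $\ell$-marked.

The set $U_v$ depends only on the markings with index greater than $\ell$. So (F3) applies, for each $j\le\ell$, to the number $Z$ of $j$-marked members of $U_v$. It gives
$$\big|Z-p|U_v|\big|<\tfrac12\max(p|U_v|,\tau)$$
except with probability at most $8\cdot2^{-t}$. With high probability this holds for all $v$ and $j$. We then have:

- If the parent edge of $v$ is in $F$, then $|U_v|\ge B$.
- If it is not, then $|U_v|<4B$, and for each $j\le\ell$ at most $6\tau$ members of $U_v$ are $j$-marked.

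To compute $F$, use $2D$ time slots of $O(\tau)$ rounds each. Let $v$ have depth $\ell$ and parent edge outside $F$. For each $j<\ell$, it sends the $j$-marked members of $U_v$ to its parent in slot $2D-\ell-j$. It has received the corresponding lists from its children one slot earlier. It has also received their $\ell$-marked lists, which determine its own decision, before its first transmission.

Next, each such $v$ sends all of $U_v$ to its parent, with the $x$-th smallest identifier sent in step $D-\ell+x$. By then it has the $x$ smallest identifiers from each child. This takes $O(D+B)$ rounds.

For an active part $i$, let $S_i$ be the union of the paths from the vertices of $P_i$ to the tops of their components in $T-F$. This set is grounded, it has at most $d_i(F)+1$ blocks, and the endpoints of its edges now know it. Each edge lies in fewer than $4B$ of these sets.

Each active part counts its blocks: it elects one vertex of $P_i$ in each block by (F2), and sums by (F1). A part with at most $12\delta+1$ blocks retains $S_i$ and becomes inactive.

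Let $A$ be the active set at the start of the phase. Then $\sum_{i\in A}d_i(F)\ge B|F|\ge8\delta D|F|$. So Lemma 5(a) gives
$$\sum_{i\in A}d_i(F)\le3\delta|A|+\tfrac12\sum_{i\in A}d_i(F).$$
The average of $d_i(F)$ over $A$ is therefore at most $6\delta$, and at least half of the active parts become inactive.

After $O(\log n)$ phases, every part has a grounded set $S_i$ with at most $12\delta+1$ blocks. The total congestion is $O(B\log n)$.

### Stage 2: pruning

Let $b=24\delta K$ and $c=16\delta D(\log_KD+5)$. Let $c_0\ge c$ be an integer upper bound on the congestion of $(S_i)$, chosen so that $c_0/c=O(\log^2n)$.

Start with $y\equiv1$ and perform $M=\lceil(c_0/c)\log n\rceil$ iterations. In each iteration, compute the selection of Lemma 7 for the current $y$. Let $L(e)\le c_0$ be the load of $e$, and multiply $y(e)$ by $1+L(e)/c_0$.

By Lemma 7, each iteration multiplies $y(T)$ by at most $1+c/c_0\le4^{c/c_0}$. Also $1+x\ge2^x$ on $[0,1]$. So if $\bar L(e)$ is the average load of $e$ over the iterations, then at the end
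$$2^{M\bar L(e)/c_0}\le y(e)\le y(T)\le n\,4^{Mc/c_0}.$$
Hence $\bar L(e)\le3c$.

Keep the segments that were kept in at least half of the iterations. By Lemma 8, the result has congestion at most $6c$ and block number at most $12\delta+2b$.

It remains to bound the time. There are polylogarithmically many iterations. All lengths are multiples of $c_0^{-M}$ and at most $n2^M$, so they have polylogarithmically many bits. Each vertex can tell locally whether it is interior to a segment of $S_i$.

A convergecast on the blocks, with the running sum restarted at each segment, gives the top endpoint of every segment its length and the identifier of its bottom endpoint. These identifiers break ties. Each part then finds its $b$ longest segments by binary search on a threshold. One step of the search counts segments within blocks by (F2), and adds the counts over the elected vertices by (F1). A broadcast tells every edge which segments were kept.

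An iteration therefore takes $\tilde O(\delta D)$ rounds. This proves Theorem 3. ∎

## 5. Lower bounds

Our graphs combine the recursive idea behind the planar lower bound of [GH16] with the many parallel rows of [GH21, Lemma 3.2]. If the parts are required to cover $V$, add the remaining vertices as singleton parts.

In a tree decomposition, the *torso* of a bag is the graph induced on the bag, with its intersection with each adjacent bag made into a clique.

**Lemma 10.**

- (a) If deleting $x$ edges makes a graph planar, then it has Euler genus at most $2x$ and minor density at most $3+\sqrt{3x}$.
- (b) Suppose $G$ has a tree decomposition in which adjacent bags share at most $\sigma$ vertices and every torso has minor density at most $\rho$. Then $\delta(G)\le\rho+\sigma$.

*Proof.* (a) Add one handle for each deleted edge. A minor with $s$ vertices then has density at most $\min(s/2,\ 3+6x/s)\le3+\sqrt{3x}$.

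(b) Root the decomposition, fix the branch sets of a minor, and assign each branch set to its top bag.

Suppose two adjacent branch sets have different top bags. Then one top bag lies strictly below the other. The set with the higher top bag meets the intersection of the lower top bag with its parent bag. Charge the edge to the set with the lower top bag. Each set is charged at most $\sigma$ times.

Now consider the branch sets with a given top bag. The intersection of a connected set with a bag is connected in the torso. Apply this to each of these branch sets, and to the union of each adjacent pair. It shows that they induce a minor of the torso. So they span at most $\rho$ edges per branch set. ∎

### The construction

Take integers $a\ge q\ge1$, $K\ge2$, $h\ge1$ and $R\ge K^h$. Put $N=K^h$.

Start with $q$ disjoint paths $z_{t,0},\dots,z_{t,N}$, for $1\le t\le q$, called *spines*. Add a root adjacent to every $z_{t,0}$.

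For $1\le j\le h$, the *intervals of level $j$* are the intervals $[xK^j,(x+1)K^j]\subseteq[0,N]$ with $x$ an integer. An interval $J$ has length $|J|$ and has $K+1$ equally spaced *division points*, including its endpoints. Its *terminals* are the $q(K+1)$ vertices $z_{t,x}$ with $x$ a division point, ordered lexicographically by $(t,x)$.

For each interval $J$, attach $a$ new *pages*. A page is a grid with $R$ rows and $q(K+1)$ columns, in which every horizontal edge is replaced by a path of $R$ edges. The top vertices of the columns are joined, in order, to the terminals of $J$ by *attaching edges*. The parts are the subdivided rows. So each interval has $aR$ parts.

The tree $T$ consists of all edges except one from each subdivided horizontal edge. Its depth is at most $1+N+R+(R-1)\le3R$. So the graph $G$ has diameter at most $6R$.

**Lemma 11.** This graph has the following properties.

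1. $\delta(G)\le8\sqrt{qaK}$. If $q=a=1$, then $G$ is planar.
2. A $T$-restricted shortcut with block number at most $qK/2$ has congestion at least $aRh/2$.
3. If $q=1$, any shortcut with dilation at most $KR/6$ has congestion at least $aRh/6$. So every shortcut has quality at least $\frac R6\min(K,ah)$.

*Proof.* (1) Give each interval a bag consisting of its terminals and its pages, and arrange the bags by containment of intervals. Add a top bag containing the root and the $2q$ ends of the spines. This is a tree decomposition in which adjacent bags share $2q$ vertices.

The top torso has $2q+1$ vertices, so its minor density is at most $q$. Any other torso becomes planar when the edges incident with its terminals are deleted. The number of these edges is at most
$$aq(K+1)+(K+1)\binom{2q}2\le\tfrac92qaK.$$
By Lemma 10,
$$\delta(G)\le2q+3+\sqrt{13.5\,qaK}\le8\sqrt{qaK}.$$

If $q=a=1$, draw the spine horizontally and draw the pages below it in order of increasing level. The attaching edges of $J$ pass between the drawings belonging to its subintervals. This drawing is planar.

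(2) Let $P_i$ be a row belonging to $J$. The division points cut the spines over $J$ into $qK$ pieces. For each piece not wholly contained in $H_i$, take the vertex of $P_i$ in the column attached to the end of the piece farther from the root.

The $T$-path between two of these vertices contains one of the two pieces entirely. So these vertices lie in distinct blocks. Hence $H_i$ contains at least half of the pieces, and so at least $q|J|/2$ spine edges.

The intervals of each level have total length $N$. Summing over all parts gives at least $haR\cdot qN/2$ uses of the $qN$ spine edges.

(3) Give $z_{1,x}$, and all columns attached to it, the coordinate $x$. Interpolate linearly along the subdivided edges.

Let $P_i$ be a row belonging to $J$. Let $G_J$ consist of the spine over $J$, together with the pages and attaching edges of $J$ and of its subintervals. The rest of $G$ is attached to $G_J$ only at the two spine vertices at the ends of $J$. In $G_J$, a spine edge changes the coordinate by $1$. Any other edge changes it by at most $|J|/(KR)$.

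Number the columns of the page from $0$ to $K$. In $G[P_i]+H_i$, take a path of at most $KR/6$ edges from the vertex of $P_i$ in column $\lfloor K/2\rfloor$ to its vertex in column $0$. Stop the path when its coordinate first equals an endpoint of $J$.

The stopped path lies in $G_J$, and it changes the coordinate by at least $\lfloor K/2\rfloor|J|/K\ge|J|/3$. Its non-spine edges account for at most $|J|/6$ of this change. So it has at least $|J|/6$ spine edges, and these all belong to $H_i$. Summing as in (2) gives congestion at least $aRh/6$. ∎

### Proof of Theorem 4

Except in (b), we use the construction with $R=\lfloor D/6\rfloor$. Note that $R\ge\sqrt D$.

**(a)** Take $q=a=1$, $K=\lceil\log D\rceil$ and $h=\lfloor\log_KR\rfloor$. The graph is planar, and $\min(K,h)=\Omega(\lambda)$. Apply Lemma 11(3).

**(b)** Put $q=k-1$ and $R=D-4$. Take a root adjacent to hubs $u_1,\dots,u_q$. As parts, take $q^2R$ disjoint paths of length $(q-1)R$. Join the vertex at position $(t-1)R$ of every path to $u_t$.

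Every vertex is within distance $R/2+2$ of the root, so the diameter is at most $D$. Deleting the hubs leaves a forest, so the treewidth is at most $k$.

If every $H_i$ contains an edge at the root, the congestion is at least $qR$. Otherwise some $H_i$ avoids the root. Give $u_t$ the position $(t-1)R$. Every edge not incident with the root changes the position by at most one, so the dilation is at least $(q-1)R$. In both cases the quality is at least $(k-2)(D-4)$.

Treewidth at most $k$ implies minor density at most $k$. So this also gives $\Omega(\delta D)$ for minor density $\delta$.

**(c)** By (a), it is enough to prove $\Omega(\sqrt gD)$ for $g\ge8$. Take $q=h=1$ and $a=K=\min(R,\lfloor\sqrt{g/2}\rfloor)$. Deleting the attaching edges of all but one page leaves a planar graph. There are $(a-1)(K+1)<K^2$ such edges, so the Euler genus is at most $g$. By Lemma 11(3), the quality is at least $RK/6$. This is $\Omega(\sqrt gD)$ because $g\le D^2$.

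**(d)** Put $\mu=\log D/\log(\delta\log D)$, so $\mu\le\lambda$. If $\mu\le4$, the claim follows from (b). If $\delta\le16\sqrt\mu$, then $\delta\sqrt\mu\le16\lambda$, and the claim follows from (a). Otherwise take
$$q=1,\qquad a=\Big\lfloor\frac\delta{8\sqrt\mu}\Big\rfloor,\qquad K=\Big\lfloor\frac{\delta\sqrt\mu}8\Big\rfloor,\qquad h=\lfloor\log_KR\rfloor .$$
Then $\delta(G)\le8\sqrt{aK}\le\delta$. Since $K\le\delta\log D$ and $R\ge\sqrt D$, we have $h\ge\lfloor\mu/2\rfloor\ge\mu/4$. Thus $\min(K,ah)=\Omega(\delta\sqrt\mu)$, and Lemma 11(3) applies.

**(e)** Take
$$K=(32\kappa)^2,\qquad q=a=\max\Big(1,\Big\lfloor\frac{\delta}{256\kappa}\Big\rfloor\Big),\qquad h=\lfloor\log_KR\rfloor .$$
We have $h\ge1$ for $D\ge D_\kappa:=6K$.

If $\delta\ge256\kappa$, then $\delta(G)\le256\kappa q\le\delta$. Otherwise $G$ is planar, so $\delta(G)<3\le\delta$. In both cases $q\ge\delta/(512\kappa)$, which gives $qK/2\ge\kappa\delta$.

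By Lemma 11(2), block number at most $\kappa\delta$ forces congestion at least $qRh/2$. This is at least $\varepsilon_\kappa\delta D\log D$ for some $\varepsilon_\kappa>0$ depending only on $\kappa$. ∎
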